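\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}

\begin{document}

\title{The optimal sample size for covariance estimation from adapted samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Covariance estimation, heavy tails, matrix martingales, barrier method}

\begin{abstract}
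We determine, up to absolute constants, the worst-case operator norm error of the sample covariance matrix when the law of each observation may depend on the past and ranges over an arbitrary orthogonally invariant class of isotropic distributions. The answer is given by a test that involves a single rank-one update. Under the strong regularity assumption of Srivastava and Vershynin, with tail exponent $1+\eta$, it yields the optimal sample size $n\e^{-2}+\e^{-1-1/\eta}$ in place of $n\e^{-2-2/\eta}$; the second term acquires a logarithm at $\eta=1$. We also obtain the optimal failure probability, and we replace $n$ by the effective rank. If only the norm and the one-dimensional marginals are controlled, the sample size for fixed accuracy is of order $n\log\log n$ under $2+\eta$ moments and $n\log^*n$ under sub-exponential tails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covariance estimation problem}

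Let $X_1,\dots,X_N$ be random vectors in $\R^n$, $n\ge2$, with a common second moment matrix $\Sigma=\E X_tX_t^T$. We ask how large $N$ must be for the sample covariance matrix
\[
\Sigma_N=\frac1N\sum_{t=1}^N X_tX_t^T
\]
to satisfy $\E\|\Sigma_N-\Sigma\|\le\e\|\Sigma\|$ in the operator norm. The central case is that of \emph{isotropic} vectors, for which $\Sigma=I$.

\subsection{Sampling from isotropic distributions}

For independent isotropic vectors of norm $O(\sqrt n)$ and fixed $\e$, Rudelson \cite{R} showed that $N=O(n\log n)$ is enough. Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT,ALPT2} removed the logarithm for sub-exponential marginals. Srivastava and Vershynin \cite{SV} removed it for heavy-tailed vectors that obey their \emph{strong regularity assumption}: for some $C,\eta>0$ and all orthogonal projections $P$,
\begin{equation}\tag{SR}\label{SR}
\P\{\|PX\|_2^2>s\}\le Cs^{-1-\eta}\qquad\text{for } s>C\rank(P).
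\end{equation}
Their main theorem gives $\E\|\Sigma_N-I\|\le\e$ for $N$ of order $n\e^{-2-2/\eta}$.

After the work of Mendelson and Paouris \cite{MP} and of Gu\'edon et al.\ \cite{GLPT}, Tikhomirov \cite{T} treated centered i.i.d.\ vectors whose one-dimensional marginals have bounded moments of any order $p>2$. With probability $1-1/n$, he bounds the error by a multiple of
\[
\frac1N\max_t\|X_t\|_2^2+\Bigl(\frac nN\Bigr)^{1-2/p}\log^4\frac Nn+\Bigl(\frac nN\Bigr)^{1-2/\min(p,4)}.
\]
Under \eqref{SR} this leads to the order $n\e^{-2}$ if $\eta>1$, and to nothing better than $n\e^{-1-1/\eta}$ if $\eta\le1$. Chafa\"i and Tikhomirov \cite{CT} refined the method of \cite{SV} to obtain the exact Bai--Yin limits under a stronger, thin shell form of \eqref{SR}.

We shall not assume independence. An \emph{adapted sample} is a sequence $X_1,\dots,X_N$ adapted to some filtration $(\F_t)$. We say that the sample has a property, such as isotropy or \eqref{SR}, if for every $t$ the conditional law of $X_t$ given $\F_{t-1}$ has it almost surely. The edge estimates of \cite{SV} condition on the past at each step, so they carry over to adapted samples, with the same power of $\e$. The arguments of \cite{MP,GLPT,T} rely on independence. The matrix Freedman inequality \cite{O,Tr} and its recent refinement \cite{Tr2} apply to martingales, but involve $\log n$.

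Our first result gives the optimal form of the theorem of \cite{SV}. Put
\[
N_\eta(\e)=\e^{-1-1/\eta}\quad\text{for }\eta\ne1,\qquad N_1(\e)=\e^{-2}\log(e/\e).
\]

\begin{theorem}\label{main}
Let $X_1,\dots,X_N$ be an isotropic adapted sample in $\R^n$ satisfying \eqref{SR}. If $\e\in(0,1)$ and
\begin{equation}\label{size}
N\ge C_1\bigl(n\e^{-2}+N_\eta(\e)\bigr),
\end{equation}
then $\E\|\Sigma_N-I\|\le\e$. Moreover, for $\eta\ne1$,
\begin{equation}\label{prob}
\P\{\|\Sigma_N-I\|>\e\}\le C_1\exp(-N\e^2/C_1)+C_1N^{-\eta}\e^{-1-\eta}.
\end{equation}
For $\eta=1$, \eqref{prob} holds with $N\e^2$ replaced by $N\e^2/\log(eN\e)$. Here $C_1$ depends only on $C$ and $\eta$.
\end{theorem}

Thus the dimension enters as it does for the Gaussian law, however small $\eta$ is. Heavy tails cost only an additive term that does not depend on $n$. All terms in \eqref{size} and \eqref{prob} are needed already for i.i.d.\ samples; see Section~\ref{soptimal}.

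\subsection{Covariance estimation}

The covariance may also vary with the past, and the dimension may be replaced by the effective rank.

\begin{theorem}[Effective rank]\label{effective}
Let $Y_1,\dots,Y_N$ be an isotropic adapted sample satisfying \eqref{SR}, and let $1\le r\le n$. Put $X_t=B_tY_t$, where the $n\times n$ matrix $B_t$ is $\F_{t-1}$-measurable, $\|B_t\|\le1$ and $\tr B_tB_t^T\le r$. Then the conclusions of Theorem~\ref{main} hold with $r$ in place of $n$ and $\frac1N\sum_tB_tB_t^T$ in place of $I$.
\end{theorem}

With $B_t=(\Sigma/\|\Sigma\|)^{1/2}$ and $r=\tr\Sigma/\|\Sigma\|$, this strengthens \cite[Corollary~1.2]{SV}. For independent samples, such dimension-free bounds were proved in \cite{KL} for sub-Gaussian laws and in \cite{AZ,JMSW} under more than four moments.

\subsection{A necessary and sufficient regularity assumption}

Srivastava and Vershynin point out the problem of describing the distributions for which $N=O(n)$. For adapted samples we solve it, at every accuracy and with no assumption on higher moments.

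Let $J=\lfloor\log_2n\rfloor$ and $k_j=\lfloor2^{-j}n\rfloor$. A \emph{flag} is a sequence of orthogonal projections $I=P_0\succeq P_1\succeq\dots\succeq P_J$ with $\rank P_j=k_j$. Given a flag and nonnegative \emph{gaps} $d=(d_1,\dots,d_J)$, define
\[
G_j=\sum_{i=1}^jd_i(I-P_i),\qquad \Delta_j(x)=\lmax(xx^T-G_j),\qquad Z_j(x)=\|P_jx\|_2^2 .
\]
The top eigenvalue of $-G_j$ is zero, and it is attained on the range of $P_j$. Adding $xx^T$ raises it by $\Delta_j(x)$, whereas first order perturbation theory predicts $Z_j(x)$. We call $e_j=\Delta_j-Z_j$ the \emph{excess}. A random vector $X$ is \emph{$(d,\e)$-regular} if
\begin{equation}\label{regular}
\E e_j(X)\le\e k_j\qquad\text{for all flags and all }1\le j\le J.
\end{equation}
For isotropic $X$ this reads $\E\lmax(XX^T-G_j)\le(1+\e)k_j$. For a class $\CC$ of isotropic laws, let
\[
\Gamma_\CC(\e)=\inf\{d_1+\dots+d_J:\ \text{every law in $\CC$ is $(d,\e)$-regular}\},
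\]
and let $\EE_N(\CC)$ be the supremum of $\E\|\Sigma_N-I\|$ over all adapted samples with conditional laws in $\CC$.

\begin{theorem}[Exact order of the error]\label{exact}
Let $\CC$ be any nonempty class of isotropic laws on $\R^n$ that is closed under orthogonal transformations. Then, for every $N$,
\[
\frac13\inf_{\e>0}\Bigl(\e+\frac{\Gamma_\CC(\e)}N\Bigr)\le\EE_N(\CC)\le C_0\inf_{\e>0}\Bigl(\e+\frac{\Gamma_\CC(\e)}N\Bigr),
\]
where $C_0$ is an absolute constant.
\end{theorem}

In particular, $N=O(n)$ suffices for every fixed accuracy if and only if $\Gamma_\CC(\e)=O(n)$ for every fixed $\e$. Only the class has to be invariant, not the laws in it. For example, $\CC$ may consist of all orthogonal images of one distribution.

\subsection{One-dimensional marginals}

Suppose that we control only the norm and the one-dimensional marginals. For i.i.d.\ samples, $N=O(n)$ then holds under either assumption below \cite{ALPT,T}. For adapted samples it fails, and Theorem~\ref{exact} finds the exact loss. Write $\log^*n$ for the number of times $\log_2$ must be applied to $n$ to reach a number at most $1$.

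\begin{theorem}[The price of dependence]\label{marginals}
Let $K\ge2$, $\eta>0$, and let $C$ exceed a suitable constant depending on $\eta$. Let $\CC$ be the class of all isotropic laws with $\|X\|_2^2\le Kn$ almost surely and
\begin{enumerate}
\item[(a)] $\E|\langle X,v\rangle|^{2+\eta}\le C$ for all unit $v$, in which case we set $L=1+\log_2\log_2n$; or
\item[(b)] $\E\exp(|\langle X,v\rangle|/C)\le2$ for all unit $v$, in which case we set $L=\log^*n$.
\end{enumerate}
In each case, for $\e\in(0,1)$, the least $N$ with $\EE_N(\CC)\le\e$ equals
\[
n\e^{-2}+nL\e^{-1}
\]
up to factors that depend only on $C,\eta,K$.
\end{theorem}

By Paouris's inequality \cite{P}, centered isotropic log-concave laws satisfy \eqref{SR} with $\eta=2$. So the bound $N=O(n\e^{-2})$ of \cite{ALPT2} for log-concave laws survives dependence, while its sub-exponential version does not. Theorem~\ref{marginals} also marks the scope of our criterion: for i.i.d.\ samples alone it is sufficient but not necessary.

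\subsection{Optimality of Theorem~\ref{main}}\label{soptimal}

Take i.i.d.\ copies of $X=(\xi\theta_1,\theta_2,\dots,\theta_n)$, where the $\theta_i$ are independent random signs and $\xi$ is independent of them. If $\E\xi^2=1$ and $\P\{\xi^2>s\}\le s^{-1-\eta}$, then $X$ is isotropic. Since the sign vector is sub-Gaussian, $X$ also satisfies \eqref{SR} with $C=C(\eta)$.

First let $\xi=1$. Every off-diagonal entry of $\Sigma_N$ is then an average of $N$ independent signs. Khintchine's inequality, applied to the first column, gives
\begin{equation}\label{signs}
\E\|\Sigma_N-I\|\ge\sqrt{(n-1)/(2N)} .
\end{equation}
This accounts for the first term of \eqref{size}, and the binomial tail of one entry accounts for the first term of \eqref{prob}.

Next let $\xi^2$ have the Pareto law with index $1+\eta$ and mean $1$. The first diagonal entry of $\Sigma_N-I$ is $\frac1N\sum_t(\xi_t^2-1)$. By the classical limit theorems for i.i.d.\ sums, it is of order $N^{-\eta/(1+\eta)}$ if $\eta<1$ and $\sqrt{\log(eN)/N}$ if $\eta=1$. This accounts for $N_\eta(\e)$, which for $\eta>1$ is dominated by $n\e^{-2}$ anyway. The last term of \eqref{prob} is the order of the probability that a single $\xi_t^2$ exceeds a large multiple of $N\e$.

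\subsection{The argument: one barrier for each dimension}

The proof in \cite{SV}, which builds on the sparsifier of Batson, Spielman and Srivastava \cite{BSS}, replaces the largest eigenvalue by a soft edge and bounds its expected shift under a rank-one update. We keep this plan but change the soft edge. For each $j$ we place a barrier that lets only a fraction of $k_j$ eigenvalues pass, and we space the barriers according to the gaps $d_j$. Below the $j$th barrier the matrix is then dominated by a multiple of $-G_j$. Hence the nonlinear effect of an update is controlled by the excess $e_j$. Soft edges were previously viewed as regularized versions of the largest eigenvalue in \cite{ALO}.

For the converse, we use each violation of \eqref{regular} to push a group of top eigenvalues upward, and we halve the group when no violation is left. The heights gained provide the gaps. That optimal martingale inequalities are witnessed by suitable potentials is a principle going back to Pisier \cite{Pi} and Burkholder \cite{Bu}. Here an explicit family with $J$ parameters turns out to be enough.

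\subsection{Organization of the paper}

Sections~\ref{supper} and~\ref{slower} prove the two halves of Theorem~\ref{exact}. Section~\ref{sstrong} derives Theorems~\ref{main} and~\ref{effective}, and Section~\ref{sweak} derives Theorem~\ref{marginals}. The Appendix proves a scalar martingale inequality. Throughout, $C_0$ denotes absolute constants, $\lesssim$ hides factors depending only on $C,\eta,K$, and $A-u$ means $A-uI$.

\section{The upper bound}\label{supper}

Isotropy plays no role in this section. For an adapted sample, write
\[
M_t=\sum_{i=1}^t\bigl(X_iX_i^T-\E[X_iX_i^T\mid\F_{i-1}]\bigr),\qquad D=d_1+\dots+d_J .
\]
The following result contains the upper half of Theorem~\ref{exact}.

\begin{theorem}[Upper bound]\label{upper}
Every $(d,\e)$-regular adapted sample satisfies $\E\|M_N\|\le C_0(D+N\e)$.
\end{theorem}

We record some simple facts. We have $k_J=1$ and $2k_j\le k_{j-1}\le2k_j+1$. The matrix $G_j$ vanishes on $\range P_j$ and equals $d_i+\dots+d_j$ on $\range(P_{i-1}-P_i)$ for $i\le j$. Also $Z_j\le\Delta_j\le\|x\|_2^2$, so $e_j\ge0$. Enlarging the gaps can only decrease $\Delta_j$, so it preserves regularity. We set $d_0=d_1$ and $G_0=0$, so that $e_0=0$.

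For $w>0$ we use the one-sided Huber function
\[
f_w(s)=\max_{0\le q\le1}\Bigl(qs-\frac w2q^2\Bigr),\qquad f_w'(s)=\min(1,s_+/w).
\]
It equals $0$ for $s\le0$, $s^2/(2w)$ on $[0,w]$, and $s-w/2$ for $s\ge w$. Hence $s_+-w/2\le f_w(s)\le\min(s_+,s^2/(2w))$ and
\begin{equation}\label{huber1}
\frac{s^2}{2\max(s,w)}\le f_w(s)\le\frac{2s^2}{s+w}\qquad(s\ge0).
\end{equation}
Since $|f_w'(s+y)-f_w'(s)|\le f_w'(|y|)$, we also have
\begin{equation}\label{huber2}
f_w(s+y)\le f_w(s)+f_w'(s)y+f_w(|y|).
\end{equation}

\begin{theorem}[Random shift]\label{shift}
Let the gaps be positive. There is a function $\Phi\ge0$ on symmetric $n\times n$ matrices that is convex, nondecreasing in the semidefinite order, $1$-Lipschitz in the operator norm, and has the following properties for every $M$.
\begin{enumerate}
\item[(i)] $\Phi(0)=0$ and $\lmax(M)\le\Phi(M)+C_0D$.
\item[(ii)] If $X$ is $(d,\e)$-regular, then $\E\Phi\bigl(M\pm\frac12(XX^T-\E XX^T)\bigr)\le\Phi(M)+C_0\e$.
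\item[(iii)] There is a flag, depending on $M$, such that for all $x\in\R^n$,
\[
\Phi(M+xx^T)-\Phi(M)\le C_0\max_{0\le j\le J}\frac{\Delta_j(x)}{k_j}+C_0\sum_{j=0}^Jf_{d_j}\Bigl(\frac{\Delta_j(x)}{k_j}\Bigr).
\]
\end{enumerate}
\end{theorem}

Part (iii) will be needed only for the probability bound \eqref{prob}.

\begin{proof}[Proof of Theorem~\ref{upper}]
By enlarging the gaps slightly, we may assume that they are positive. Applying (ii) conditionally at each step gives $\E\Phi(\pm M_N/2)\le C_0N\e$. By (i) and $\Phi\ge0$,
\begin{equation}\label{norm}
\|M_N\|\le2\Phi(M_N/2)+2\Phi(-M_N/2)+2C_0D .
\end{equation}
It remains to take expectations.
\end{proof}

We prove Theorem~\ref{shift} with the help of three lemmas.

\subsection{What the excess controls}

\begin{lemma}[Moments of projections]\label{moments}
Let $X$ be $(d,\e)$-regular, with positive gaps. Then for every flag and all $0\le j\le J$,
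\[
\E f_{d_j}(Z_j)\le16\e k_j,\qquad\text{and}\qquad\E\|X\|_2^2\one_{\{\|X\|_2^2>4D\}}\le34\e .
\]
\end{lemma}

\begin{proof}
Let $j\ge1$, $\alpha=Z_j$ and $\beta=Z_{j-1}-Z_j$. Choose unit vectors in $\range P_j$ and in $\range(P_{j-1}-P_j)$ whose inner products with $X$ are $\sqrt\alpha$ and $\sqrt\beta$. The compression of the positive semidefinite matrix $\Delta_j+G_j-XX^T$ to their span has nonnegative determinant, that is,
\[
e_j(e_j+\alpha-\beta+d_j)\ge\alpha\beta .
\]
If $e_j\le\beta$, this gives $e_j\ge\alpha\beta/(Z_{j-1}+d_j)$. If $e_j>\beta$, the same inequality is trivial.

Now keep $P_{j-1}$ fixed and average \eqref{regular} over a uniformly random $P_j\preceq P_{j-1}$, independent of $X$. Put $k=k_j$ and $l=k_{j-1}\in\{2k,2k+1\}$. Given $X$, the variable $\alpha$ is $Z_{j-1}$ times a $\mathrm{Beta}(k/2,(l-k)/2)$ variable. So the average of $\alpha\beta$ is
\[
\frac{k(l-k)}{l(l+2)}Z_{j-1}^2\ge\frac18Z_{j-1}^2 .
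\]
By \eqref{huber1}, $\E f_{d_j}(Z_{j-1})\le16\e k_j$. This proves the first claim for $j\ge1$, as $Z_j\le Z_{j-1}$, and also for $j=0$, as $d_0=d_1$.

Finally, $\|X\|_2^2-D\le\Delta_J\le e_J+f_{d_J}(Z_J)+d_J/2$. Hence $\E(\|X\|_2^2-2D)_+\le17\e$, which implies the second claim.
\end{proof}

For every symmetric matrix $A$,
\begin{equation}\label{dual}
\tr f_w(A)=\max_{0\preceq Q\preceq I}\Bigl(\tr QA-\frac w2\tr Q^2\Bigr),
\end{equation}
and the maximum is attained at $Q=f_w'(A)$. To see this, work in an eigenbasis of $A$ and use $\tr Q^2\ge\sum_iQ_{ii}^2$. In particular $\tr f_w$ is convex and nondecreasing.

\begin{lemma}[Rank-one update]\label{update}
Let $A$ be symmetric and let $P\ne0$ be an orthogonal projection that commutes with $A$. Let $G$ be symmetric with
\[
GP=0,\qquad G\succeq w(I-P),\qquad A(I-P)\preceq-2G .
\]
For $x\in\R^n$ put $Z=\|Px\|_2^2$, $\Delta=\lmax(xx^T-G)$ and $Q=f_w'(A)$. Then $0\le x^TQx\le Z$, and for $\sigma=\pm1$,
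\[
0\le\tr f_w(A+\sigma xx^T)-\tr f_w(A)-\sigma x^TQx\le\Delta-Z+2f_w(Z).
\]
\end{lemma}

\begin{proof}
Since $A\preceq0$ on $\ker P$, we have $Q=PQP$, which gives the first claim. Call the middle quantity $b$. It is nonnegative by \eqref{dual}. With $Q'=f_w'(A+\sigma xx^T)$, \eqref{dual} also gives
\[
b=\sigma x^T(Q'-Q)x-\frac w2\tr(Q'-Q)^2+\tr\bigl[(Q'-Q)(A-wQ)\bigr].
\]
Here $A-wQ=(A-w)_+-A_-$, where $A_-=(-A)_+\succeq2G$. Moreover $Q$ is the identity on the range of $(A-w)_+$ and is zero on the range of $A_-$. Thus the last trace is at most $-2\tr Q'G$.

Write $a=Px$, $y=x-a$ and $\tilde x=a+\sigma y$. Then
\begin{align*}
\sigma x^T(Q'-Q)x&=\sigma a^T(Q'-Q)a+2\sigma a^TQ'y+\sigma y^TQ'y\\
&\le\sigma a^T(Q'-Q)a+\tr Q'(\tilde x\tilde x^T-aa^T).
\end{align*}
With $q=\|Q'-Q\|\le1$ and $B=\tilde x\tilde x^T-aa^T-2G$, we obtain
\[
b\le qZ-\frac w2q^2+\tr Q'B\le f_w(Z)+\lmax(B)_+,
\]
because $B$ has at most one positive eigenvalue.

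It remains to bound $\lmax(B)$. The orthogonal map $P+\sigma(I-P)$ sends $x$ to $\tilde x$ and commutes with $G$, so $\lmax(\tilde x\tilde x^T-G)=\Delta$. The matrix $B$ vanishes on the orthogonal complement of $E=\operatorname{span}(a)\oplus\ker P$. For a unit vector $v\in E$ we have $\langle a,v\rangle^2=Z\|Pv\|_2^2$, whence
\[
v^TBv\le\Delta-Z\|Pv\|_2^2-w\|v-Pv\|_2^2\le\Delta-\min(Z,w)\le\Delta-Z+f_w(Z).
\]
The right side is nonnegative, so it bounds $\lmax(B)_+$.
\end{proof}

\subsection{The soft edge}

We first smooth the gaps. Replace $d_j$, $1\le j\le J$, by
\[
\sum_{i=1}^J(5/6)^{|i-j|}d_i+(5/6)^{J-j}D .
\]
This enlarges every gap and multiplies $D$ by at most $17$. It preserves regularity and does not increase the right side of (iii). So it suffices to prove Theorem~\ref{shift} for the new gaps. Keeping the notation $d_j$ and $D$ for them and their sum, and using $k_j\ge2^{J-j}$, we now have
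\begin{equation}\label{smooth}
\frac56\le\frac{d_{j+1}}{d_j}\le\frac65,\qquad\sum_{j=0}^J\frac D{k_jd_j}\le17\sum_{l\ge0}(3/5)^l\le43 .
\end{equation}
Place the barriers at $h_0=0$ and $h_j=4(d_1+\dots+d_j)$. For $0\le j\le J$, define
\[
F_j(A)=\frac1{k_j}\tr f_{d_j}(A-h_j),\qquad g_j(s)=f_{d_j/18}(s-d_j/9).
\]
Note that $g_j'(s)=0$ for $s\le d_j/9$ and $g_j'(s)=1$ for $s\ge d_j/6$. The soft edge is
\[
\Phi(M)=\min_{u\ge0}\bigl\{u+\Psi(M-u)\bigr\},\qquad\text{where }\Psi(A)=600\sum_{j=0}^Jg_j(F_j(A)).
\]
The function $\Psi$ is nonnegative, convex and nondecreasing, and $\Psi(0)=0$. The same is therefore true of $\Phi$. Since also $\Phi(M+s)\le\Phi(M)+s$ for $s\ge0$, the function $\Phi$ is $1$-Lipschitz.

\begin{lemma}[The spectrum below the barriers]\label{spectrum}
Let $u$ attain the minimum in $\Phi(M)$. Put $A=M-u$ and $\pi_j=g_j'(F_j(A))$. Let $P_j$ project onto the first $k_j$ eigenvectors of $A$, listed by decreasing eigenvalue. Then
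\[
\sum_{j=0}^J\pi_j\le1,\qquad\lmax(A)\le5D,\qquad(A-h_j)(I-P_j)\preceq-2G_j\quad(0\le j\le J).
\]
\end{lemma}

\begin{proof}
Write $F_j=F_j(A)$ and $\tau_j=k_j^{-1}\tr f_{d_j}'(A-h_j)$. The derivative in $u$ is nonnegative at the minimum, so
\begin{equation}\label{stationary}
600\sum_j\pi_j\tau_j\le1 .
\end{equation}
We claim that
\begin{equation}\label{active}
\text{if $F_j\ge d_j/9$, and either $j=J$ or $F_{j+1}\le d_{j+1}/6$, then $\tau_j\ge1/540$.}
\end{equation}
For $j<J$ and all real $s$,
\[
f_{d_j}(s)\le6d_jf_{d_j}'(s)+f_{d_{j+1}}(s-4d_{j+1}).
\]
Indeed, for $s\le d_j$ the first term on the right suffices, and for $s>d_j$ the right side is at least $6d_j+s-\frac92d_{j+1}\ge s$. Summing over the eigenvalues of $A-h_j$ gives
\[
d_j/9\le6d_j\tau_j+\tfrac12F_{j+1}\le6d_j\tau_j+d_j/10,
\]
as required. For $j=J$, either $A-h_J$ has an eigenvalue above $d_J$, and then $\tau_J\ge1$, or it has none, and then $\tau_J\ge2F_J/d_J\ge2/9$. This proves \eqref{active}.

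Suppose that $F_j>d_j/6$ for some $j$, and take the largest such $j$. Then $\pi_j=1$ and $\tau_j\ge1/540$, contradicting \eqref{stationary}. Hence $F_j\le d_j/6$ for all $j$. Now \eqref{active} applies whenever $\pi_j>0$, and \eqref{stationary} gives $\sum_j\pi_j\le1$.

Each eigenvalue of $A$ above $h_j+d_j$ contributes at least $d_j/2$ to $k_jF_j$, so there are at most $k_j/3$ of them. For $j=J$ there are none, and thus $\lmax(A)\le h_J+d_J\le5D$. Since $k_{i-1}/3\le k_i$, we also have $A\preceq h_{i-1}+d_{i-1}\le h_{i-1}+2d_i$ on $\ker P_i$. Therefore, on $\range(P_{i-1}-P_i)$ with $i\le j$,
\[
A-h_j\preceq2d_i-4(d_i+\dots+d_j)\le-2(d_i+\dots+d_j). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}]
Take $u$, $A$, $\pi_j$ and the flag from Lemma~\ref{spectrum}. Part (i) follows from $\lmax(M)\le u+5D$ and $u\le\Phi(M)$.

For $\sigma=\pm1$ let $W_j^\sigma=F_j(A+\sigma xx^T)-F_j(A)$. Lemma~\ref{update}, applied to $A-h_j$, $P_j$, $G_j$ and $w=d_j$, gives
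\begin{equation}\label{W}
|W_j^\sigma|\le\frac{3\Delta_j}{k_j},\qquad\frac{W_j^++W_j^-}2\le\frac{e_j+2f_{d_j}(Z_j)}{k_j}.
\end{equation}
By \eqref{huber2} and the inequality $f_{w/18}(3s)\le162f_w(s)$,
\begin{equation}\label{Psi}
\Psi(A+\sigma xx^T)-\Psi(A)\le600\sum_{j=0}^J\Bigl(\pi_jW_j^\sigma+162f_{d_j}(\Delta_j/k_j)\Bigr).
\end{equation}
Using the same $u$ for $M+V$ as for $M$ shows that $\Phi(M+V)-\Phi(M)\le\Psi(A+V)-\Psi(A)$ for every symmetric $V$. So (iii) follows from \eqref{W}, \eqref{Psi} and $\sum_j\pi_j\le1$.

To prove (ii), replace $X$ by $X\one_{\{\|X\|_2^2\le4D\}}$. This preserves regularity, because $e_j\ge0=e_j(0)$. By Lemma~\ref{moments} and the Lipschitz property, it changes the left side of (ii) by at most $34\e$. For $V=\pm\frac12(XX^T-\E XX^T)$, convexity gives
\[
\E\Psi(A+V)\le\tfrac12\E\Psi(A+XX^T)+\tfrac12\E\Psi(A-XX^T).
\]
It thus suffices to bound the average of \eqref{Psi} over $X$ and $\sigma$. By \eqref{W} and Lemma~\ref{moments}, the average of $\sum_j\pi_jW_j^\sigma$ is at most $33\e$. Next, $Z_j,e_j\le4D$, so \eqref{huber1} gives
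\[
\Delta_j^2\le2Z_j^2+2e_j^2\le16Df_{d_j}(Z_j)+8De_j,\qquad\E\Delta_j^2\le264D\e k_j .
\]
Consequently, by \eqref{smooth},
\[
\sum_j\E f_{d_j}(\Delta_j/k_j)\le132\e\sum_j\frac D{k_jd_j}\le C_0\e . \qedhere
\]
\end{proof}

\section{The lower bound}\label{slower}

The lower half of Theorem~\ref{exact} follows from the next result by letting $\e$ decrease to $\EE_N(\CC)$.

\begin{theorem}[Lower bound]\label{lower}
Let $\CC$ be as in Theorem~\ref{exact} and let $\e>0$. If $\EE_N(\CC)\le\e$, then $\Gamma_\CC(\e)\le2N\e$.
\end{theorem}

In this section $P_j$ projects onto the first $k_j$ coordinates, and $S_j(A)$ denotes the sum of the $k_j$ largest eigenvalues of $A$. A \emph{$j$-staircase} is a diagonal matrix whose diagonal is nonincreasing and is constant on each of the index blocks
\begin{equation}\label{blocks}
(0,k_j],\ (k_j,k_{j-1}],\ \dots,\ (k_1,k_0].
\end{equation}
For $j<J$, every $j$-staircase is a $(j+1)$-staircase.

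We call a deterministic matrix $\Lambda$ \emph{reachable in $t$ steps} if $\Lambda=\E\,O^TM_tO$ for some adapted sample $X_1,\dots,X_t$ with conditional laws in $\CC$ and some $\F_t$-measurable orthogonal matrix $O$. If $t\le N$, we can extend such a sample to length $N$, and Jensen's inequality gives
\begin{equation}\label{reach}
\lmax(\Lambda)\le\E\|M_t\|\le\E\|M_N\|\le N\EE_N(\CC).
\end{equation}

\begin{lemma}[Raising a staircase]\label{raise}
Let $\Lambda$ be a $j$-staircase that is reachable in $t$ steps. Suppose that some $Y$ with law in $\CC$ satisfies
\begin{equation}\label{violation}
\E\lmax(\Lambda+YY^T)>\lmax(\Lambda)+(1+\e)k_j .
\end{equation}
Then some $j$-staircase $\Lambda'$, reachable in $t+1$ steps, satisfies $\lmax(\Lambda')>\lmax(\Lambda)+\e$ and $S_i(\Lambda')\ge S_i(\Lambda)$ for $0\le i\le j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lower}]
Start from $\Lambda_0=0$. For $j=1,\dots,J$ in turn, regard $\Lambda_{j-1}$ as a $j$-staircase and apply Lemma~\ref{raise} for as long as \eqref{violation} holds for some law in $\CC$. Call the result $\Lambda_j$, and put $m_j=\lmax(\Lambda_j)$. Each application raises $\lmax$ by more than $\e$. By \eqref{reach} there are fewer than $N$ applications in total, and
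\[
0=m_0\le m_1\le\dots\le m_J\le N\e .
\]
We show that all laws in $\CC$ are $(d,\e)$-regular for $d_j=2(m_j-m_{j-1})$. These gaps sum to at most $2N\e$.

Fix $1\le i\le j$, and let $\ell$ be the value of $\Lambda_j$ on the block $(k_i,k_{i-1}]$. The functional $S_{i-1}$ does not decrease on the way from $\Lambda_{i-1}$ to $\Lambda_j$. Hence
\[
k_im_j+(k_{i-1}-k_i)\ell\ge S_{i-1}(\Lambda_j)\ge S_{i-1}(\Lambda_{i-1})=k_{i-1}m_{i-1}.
\]
As $k_{i-1}\ge2k_i$, this gives $m_j-\ell\le2(m_j-m_{i-1})=d_i+\dots+d_j$. In other words, $\Lambda_j-m_j\succeq-G_j$. Since \eqref{violation} fails for $\Lambda_j$, every $Y$ with law in $\CC$ satisfies
\[
\E\lmax(YY^T-G_j)\le\E\lmax(\Lambda_j+YY^T)-m_j\le(1+\e)k_j .
\]
This is \eqref{regular} for the coordinate flag. The invariance of $\CC$ gives it for all flags.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{raise}]
Write $\Lambda=\E\,O^TM_tO$. Take $Y$ independent of $\F_t$ and set $X_{t+1}=OY$. Its conditional law lies in $\CC$ by invariance. Choose, measurably in $Y$, an orthogonal matrix $U$ such that $U^T(\Lambda+YY^T)U$ is diagonal with nonincreasing entries. Let $\Pi$ be an independent, uniformly random permutation matrix that preserves the blocks \eqref{blocks}. Let $\F_{t+1}$ be generated by $\F_t$, $Y$ and $\Pi$, and put $O'=OU\Pi$. By independence,
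\[
\Lambda':=\E\,O'^TM_{t+1}O'=\E\,\Pi^TU^T(\Lambda+YY^T)U\Pi-I .
\]
Thus $\Lambda'+I$ is obtained by averaging the expected ordered eigenvalues of $\Lambda+YY^T$ over each block. So $\Lambda'$ is a $j$-staircase. For $i\le j$, Ky Fan's maximum principle and isotropy give
\[
S_i(\Lambda')=\E S_i(\Lambda+YY^T)-k_i\ge\E\tr P_i(\Lambda+YY^T)-k_i=S_i(\Lambda).
\]
Finally, each of the $k_j$ largest eigenvalues of $\Lambda+YY^T$ is at least $\lmax(\Lambda)$. Therefore, by \eqref{violation},
\[
k_j\lmax(\Lambda')=S_j(\Lambda')\ge\E\lmax(\Lambda+YY^T)+(k_j-1)\lmax(\Lambda)-k_j>k_j\bigl(\lmax(\Lambda)+\e\bigr). \qedhere
\]
\end{proof}

\section{Strong regularity}\label{sstrong}

We may assume that $C\ge1$. For $1\le r\le n$, consider the assumption
\begin{equation}\tag{SR$_r$}\label{SRr}
\P\{\|PX\|_2^2>s\}\le Cs^{-1-\eta}\qquad\text{for } s>C\min(\rank P,r),
\end{equation}
imposed on all orthogonal projections $P$. Theorem~\ref{main} is the isotropic case, with $r=n$, of the following result.

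\begin{theorem}\label{general}
For every adapted sample satisfying \eqref{SRr}, the conclusions of Theorem~\ref{main} hold with $r$ in place of $n$ and $M_N/N$ in place of $\Sigma_N-I$.
\end{theorem}

To estimate the excess for positive gaps, we use the identity
\begin{equation}\label{secular}
e_j=\Delta_j\sum_{i=1}^j\frac{Z_{i-1}-Z_i}{\Delta_j+d_i+\dots+d_j}.
\end{equation}
If $\Delta_j=0$, both sides vanish. Otherwise $\Delta_j+G_j$ is invertible while $\Delta_j+G_j-xx^T$ is singular. Hence $x^T(\Delta_j+G_j)^{-1}x=1$, and multiplying by $\Delta_j$ gives \eqref{secular}.

The next lemma shows that one random variable accounts for the heavy tails along a whole flag. Put $\rho_j=C\min(k_j,r)$.

\begin{lemma}[A common majorant]\label{majorant}
Let $X$ satisfy \eqref{SRr}, and fix a flag. There is a random variable $\zeta\ge0$ such that $Z_j\le\max(\rho_j,\zeta)$ for $0\le j\le J$, and $\P\{\zeta>s\}\le4Cs^{-1-\eta}$ for all $s>0$.
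\end{lemma}

\begin{proof}
Let $\zeta$ be the largest $Z_j$ with $Z_j>\rho_j$, or zero if there is none. If $\zeta>s$, then $Z_j>\max(s,\rho_j)$ for some $j$. Since $Z_j$ is nonincreasing in $j$, among the indices with $\rho_j<s$ only the smallest needs to be considered. It contributes probability at most $Cs^{-1-\eta}$. Likewise, each distinct value $\rho_j\ge s$ contributes at most $C\rho_j^{-1-\eta}$. Apart from $Cr$, these values have the form $Ck_j$, and so they differ by factors of at least $2$. Their total contribution is at most $3Cs^{-1-\eta}$.
\end{proof}

For $s\ge1$, let $v(s)$ equal $s^{1-\eta}$, $\log(es)$ or $1$ according as $\eta<1$, $\eta=1$ or $\eta>1$. Fix $\e\in(0,1)$ and put $T=\e^{-1}+\e N_\eta(\e)$. Integrating the tail of $\zeta$, we get
\begin{equation}\label{zeta}
\E\zeta\lesssim1,\qquad\E\min(\zeta,\zeta^2/T)\lesssim v(T)/T\lesssim\e .
\end{equation}
Let $m\ge1$ be the least index with $k_m\le r$, so that $k_m\le r\le k_{m-1}\le3k_m$. We choose the gaps
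\begin{equation}\label{gaps}
d_j=12C\e^{-1}r\,2^{-|j-m|/2}+T/k_j .
\end{equation}
Then $D\lesssim\e(r\e^{-2}+N_\eta(\e))$. For $j\ge m$ we have $r\ge k_m\ge2^{j-m}$, and therefore
\begin{equation}\label{gapslarge}
d_j\ge\e^{-1}2^{(j-m)/2}\qquad(j\ge m).
\end{equation}

\begin{lemma}[Control of the excess]\label{excess}
Let $X$ satisfy \eqref{SRr}. For the gaps \eqref{gaps}, every flag and all $0\le j\le J$,
\[
\Delta_j\le2\rho_j+4\zeta,\qquad\E e_j\lesssim\e k_j .
\]
\end{lemma}

\begin{proof}
Since $d_j\ge T/k_j$, \eqref{zeta} gives
\begin{equation}\label{zetaj}
\E\min(\zeta,\zeta^2/d_j)\lesssim\e k_j .
\end{equation}

Let $j<m$. Then $\rho_j=Cr$ and $\Delta_j\le Z_0\le\max(Cr,\zeta)$. We have $e_0=0$, and for $j\ge1$, by \eqref{secular},
\[
e_j\le\min(Z_0,Z_0^2/d_j)\le C^2r^2/d_j+\min(\zeta,\zeta^2/d_j).
\]
As $r^2/d_j\le\e r2^{m-j}\le3\e k_j$, the claim follows from \eqref{zetaj}.

Now let $j\ge m$, and split the sum in \eqref{secular}. In the terms with $Z_{i-1}\le\zeta$ the numerators telescope, so these terms add up to at most $\zeta/(\Delta_j+d_j)$. In all other terms $Z_{i-1}\le\rho_{i-1}$. Those with $i\le m$ add up to at most $Cr/d_m\le\e/12$. Those with $i>m$ add up to at most
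\[
\sum_{i>m}\frac{Ck_{i-1}}{d_i}\le\frac\e{12}\sum_{l\ge1}2^{1-l/2}\le\frac{5\e}{12}.
\]
Hence
\[
e_j\le\e\Delta_j/2+\zeta\min(1,\Delta_j/d_j).
\]
In particular $\Delta_j\le Z_j+\Delta_j/2+\zeta$, so $\Delta_j\le2\rho_j+4\zeta$. Substituting this back,
\[
e_j\le\e(\rho_j+2\zeta)+2\rho_j\zeta/d_j+4\min(\zeta,\zeta^2/d_j).
\]
We conclude by \eqref{zeta}, \eqref{gapslarge} and \eqref{zetaj}.
\end{proof}

The probability bound uses a martingale form of the Fuk--Nagaev inequality \cite{FN}. A proof is included in the Appendix.

\begin{proposition}\label{fuk}
Let $\xi_1,\dots,\xi_N$ be martingale differences with $\P\{|\xi_t|>y\mid\F_{t-1}\}\le By^{-1-\eta}$ for all $y>0$. Then, for $s\ge1$ and a constant $C'=C'(B,\eta)$,
\[
\P\Bigl\{\sum_t\xi_t>s\Bigr\}\le C'\exp\Bigl(-\frac{s^2}{C'Nv(s)}\Bigr)+C'Ns^{-1-\eta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that $N\ge r\e^{-2}+N_\eta(\e)$, so that $D\lesssim N\e$. Lemma~\ref{excess} and Theorem~\ref{upper} give $\E\|M_N\|\lesssim N\e$.

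For the tail, take $\Phi$ from Theorem~\ref{shift}. Fix $\sigma=\pm1$ and put $\phi_t=\Phi(\sigma M_t/2)-\Phi(\sigma M_{t-1}/2)$. Condition on $\F_{t-1}$, and write $M=\sigma M_{t-1}/2$ and $X=X_t$. By Theorem~\ref{shift}(ii), $\E\phi_t\lesssim\e$. Since $\Phi$ is Lipschitz, convex and nondecreasing,
\[
|\phi_t|\le\|\E XX^T\|+\Phi(M+XX^T)-\Phi(M).
\]
Here $\|\E XX^T\|\lesssim1$, by \eqref{SRr} for projections of rank one. Use the flag from Theorem~\ref{shift}(iii). Lemma~\ref{excess} and \eqref{gapslarge} give $\Delta_j/k_j\le2C+4\zeta$ and
\[
\sum_jf_{d_j}(\Delta_j/k_j)\le\sum_j\frac{4\zeta}{k_j}+\sum_{j<m}\frac{2Cr}{k_j}+\sum_{j\ge m}\frac{2C^2}{d_j}\lesssim1+\zeta .
\]
Thus $|\phi_t|\lesssim1+\zeta$.

Proposition~\ref{fuk} therefore applies to $\xi_t=\phi_t-\E[\phi_t\mid\F_{t-1}]$, with $B\lesssim1$ and $s=N\e\ge1$. Using it for both signs, and then \eqref{norm}, we find a constant $C_2\lesssim1$ such that
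\[
\P\{\|M_N\|>C_2N\e\}\le C_2\exp\Bigl(-\frac{N\e^2}{C_2v(N\e)}\Bigr)+C_2N^{-\eta}\e^{-1-\eta}.
\]
If $\eta<1$, then $N\e^2/v(N\e)=N^\eta\e^{1+\eta}$, so the first term is bounded by a multiple of the second. Dividing $\e$ by a suitable constant completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
By Theorem~\ref{general}, it suffices to verify \eqref{SRr} for $X=BY$, where $Y$ satisfies \eqref{SR} and $B$ is deterministic with $\|B\|\le1$ and $\tr BB^T\le r$. We have $\|PX\|_2^2=Y^TSY$, where $S=B^TPB$ satisfies $0\preceq S\preceq I$ and $\tr S\le\min(\rank P,r)$.

Write $S=\int_0^1E_y\,dy$, where $E_y$ is the spectral projection of $S$ for $(y,\infty)$. Form a flag from the leading eigenvectors of $S$. Each nonzero $E_y$ is dominated by some $P_j$ with $k_j\le2\rank E_y$. Lemma~\ref{majorant}, applied to $Y$ with $r=n$, then gives $Y^TSY\le2C\tr S+\zeta$. Hence $X$ satisfies \eqref{SRr} with the constant $2^{3+\eta}C$.
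\end{proof}

\section{One-dimensional marginals}\label{sweak}

Theorem~\ref{marginals} rests on the following estimates for the two classes in its statement.

\begin{proposition}\label{gamma}
For $\e\in(0,1)$, all laws in $\CC$ are $(d,\e')$-regular for some $\e'\lesssim\e$ and some gaps with $D\lesssim n/\e+nL$. Conversely, $\Gamma_\CC(1)\gtrsim nL$ for $n\ge n_0(\eta)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{marginals}]
The first claim and Theorem~\ref{upper} give $\EE_N(\CC)\lesssim\e$ for $N\ge n\e^{-2}+nL\e^{-1}$, and it remains to rescale $\e$. Conversely, let $\EE_N(\CC)\le\e<1$. The vector of random signs has its law in $\CC$, so \eqref{signs} gives $N\gtrsim n\e^{-2}$. This is all we need if $n<n_0$. For $n\ge n_0$, Theorem~\ref{lower} also gives $2N\e\ge\Gamma_\CC(\e)\ge\Gamma_\CC(1)\gtrsim nL$.
\end{proof}

\subsection{Proof of the first claim of Proposition~\ref{gamma}}

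In case (a), put $p=1+\eta/2$, $H(s)=s^p$ and $B=C^{1/p}$. In case (b), put $p=2$, $H(s)=\cosh\sqrt s-1$ and $B=C^2$. In both cases $H$ is convex and increasing on $[0,\infty)$, $H(0)=0$, and $\E H(\langle X,v\rangle^2/B)\le1$ for unit $v$. The marginals have bounded moments of order $2p$. The inequalities of Minkowski, Jensen and Markov therefore give
\begin{equation}\label{orlicz}
(\E Z_j^p)^{1/p}\lesssim k_j,\qquad\P\{X^TRX>sB\tr R\}\le1/H(s)\quad\text{for all }R\succeq0,\ s>0.
\end{equation}

Let $p'=p/(p-1)$ and $\gamma=1/(2p')<1/2$. Define
\[
a_1=1,\qquad a_{l+1}=\max\bigl(a_l+1,\ \lfloor\log_2H(2^{(1-\gamma)a_l})\rfloor\bigr).
\]
In case (a), $a_{l+1}\ge\frac{p+1}2a_l-1$. In case (b), $a_{l+1}\ge2^{a_l/3}$ once $a_l$ exceeds an absolute constant. In either case the number of $l$ with $a_l\le J$ is $\lesssim L$. So the gaps
\[
d_j=20B\e^{-1}n2^{-\gamma j}+4Kn\one_{\{j\in\{a_1,a_2,\dots\}\}}
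\]
satisfy $D\lesssim n/\e+nL$.

Fix a flag, and put
\[
q_j=\sum_{i=1}^j\frac{Z_{i-1}-Z_i}{d_i+\dots+d_j},\qquad R=\sum_{i=1}^J\frac{P_{i-1}-P_i}{d_i}.
\]
By \eqref{secular}, $e_j\le\Delta_jq_j$. If $q_j\le1/2$, this implies $\Delta_j\le2Z_j$. Hence
\begin{equation}\label{twoterms}
\E e_j\le2\E Z_jq_j+Kn\,\P\{q_j>1/2\}.
\end{equation}

For the first term, note that $q_j\le X^TRX$. Jensen's inequality in an eigenbasis of $R$ gives $(X^TRX)^{p'}\le\|X\|_2^{2(p'-1)}X^TR^{p'}X$. By isotropy,
\[
\E q_j^{p'}\le(Kn)^{p'-1}\tr R^{p'}\lesssim\e^{p'}\sum_{i\ge1}2^{-i/2}.
\]
H\"older's inequality and \eqref{orlicz} now yield $\E Z_jq_j\lesssim\e k_j$.

For the second term, let $a=a_l\le j<a_{l+1}$. The terms of $q_j$ with $i\le a$ add up to at most $Kn/d_a\le1/4$. If $j=a$, the probability in \eqref{twoterms} is therefore zero. Otherwise $a_{l+1}>a+1$, and so $2^j\le H(2^{(1-\gamma)a})$. Moreover $q_j\le1/4+X^TRP_aX$, where
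\[
B\tr RP_a\le\frac\e{20}\sum_{i>a}2^{1-(1-\gamma)i}\le\frac\e4\,2^{-(1-\gamma)a}.
\]
By \eqref{orlicz} and the inequality $H(s/\e)\ge H(s)/\e$, we get $\P\{q_j>1/2\}\le\e2^{-j}\le2\e k_j/n$. Thus $\E e_j\lesssim\e k_j$. \qed

\subsection{Proof of the second claim of Proposition~\ref{gamma}}

Fix $1\le a\le J$. Put $\delta=2^{-pa}$ in case (a) and $\delta=\exp(-2^a)$ in case (b), so that $\delta\le2^{-a}$. Let $\xi\ge0$ be independent of the signs $\theta_i$, with $\xi^2=2^a$ with probability $\delta$ and $\xi^2=(1-2^a\delta)/(1-\delta)\le1$ otherwise. The vector
\[
X=(\xi\theta_1,\dots,\xi\theta_{k_a},\theta_{k_a+1},\dots,\theta_n)
\]
is isotropic, and $\|X\|_2^2\le2n$. Given $\xi$, each marginal $\langle X,v\rangle$ with $\|v\|_2=1$ is a sum of random signs with variance at most $\max(\xi^2,1)$. In case (a), Khintchine's inequality gives $\E|\langle X,v\rangle|^{2p}\le C_p(1+\delta2^{pa})=2C_p$. In case (b),
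\[
\E e^{|\langle X,v\rangle|}\le2e^{1/2}+2\delta\exp(2^{a-1})\le8,
\]
so $\E e^{|\langle X,v\rangle|/3}\le2$. Hence the law of $X$ lies in $\CC$ when $C\ge\max(2C_p,3)$.

Suppose that all laws in $\CC$ are $(d,1)$-regular. Let $b$ be the least integer with $2^{-b}\le\delta/8$, and assume that $b\le J$. Use the coordinate flag. On the event $\xi^2=2^a$ we have $Z_a=2^ak_a\ge n/2$ and $Z_b=2^ak_b\le n/8$. Testing $XX^T-G_b$ on the direction of $P_aX$ shows that, on this event,
\[
e_b\ge3n/8-(d_{a+1}+\dots+d_b).
\]
On the other hand, $e_b\ge0$ always, and $\E e_b\le k_b\le\delta n/8$. Therefore
\[
d_{a+1}+\dots+d_b\ge n/4 .
\]
We have $b\le pa+4$ in case (a) and $b\le2^{a+1}+4$ in case (b). Starting from $a=1$ and iterating $a\mapsto b$, we obtain $\gtrsim L$ disjoint intervals $(a,b]\subset[1,J]$, provided $n\ge n_0(\eta)$. Summing over them gives $D\gtrsim nL$. \qed

\section*{Appendix: Proof of Proposition~\ref{fuk}}

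Put $y=s/4$ and $\beta=Ny^{-1-\eta}$. We may assume that $\beta<1$ and $B(1+1/\eta)\beta\le2$, since otherwise the claim is trivial for large $C'$. Let $\xi_t'=\xi_t\one_{\{|\xi_t|\le y\}}$. With probability at least $1-B\beta$, we have $\xi_t'=\xi_t$ for all $t$.

Put $q=2+\eta$. Integrating the tails conditionally on $\F_{t-1}$, we find a constant $B'=B'(B,\eta)$ such that
\[
|\E\xi_t'|\le B(1+1/\eta)y^{-\eta}\le\frac s{2N},\qquad e^q\,\E\xi_t'^2\le B'v(s),\qquad\E(|\xi_t'|/y)^q\le B'y^{-1-\eta}.
\]
For $\lambda>0$ and $|z|\le y$,
\[
e^{\lambda z}\le1+\lambda z+e^q\lambda^2z^2+e^{\lambda y}(|z|/y)^q .
\]
This follows from Taylor's formula if $\lambda z\le q$, and from the monotonicity of $e^x/x^q$ on $[q,\infty)$ otherwise. Successive conditioning and Markov's inequality now give
\[
\P\Bigl\{\sum_t\xi_t'>s\Bigr\}\le\exp\bigl(-\lambda s/2+B'N\lambda^2v(s)+B'\beta e^{\lambda y}\bigr).
\]
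Choose $\lambda=\min\{s/(4B'Nv(s)),\ y^{-1}\log(1/\beta)\}$. The right side is then at most
\[
e^{B'-\lambda s/4}\le e^{B'}\Bigl[\exp\Bigl(-\frac{s^2}{16B'Nv(s)}\Bigr)+\beta\Bigr],
\]
which proves the proposition. \qed

\end{document}
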